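\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cT{{\mathcal T}}

\title{Quadratic Forms and Real Zeros, by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real distribution on $[0,L]$ determines a quadratic form of convolution type on trigonometric polynomials. Connes and van Suijlekom proved that if this form defines a lower-bounded essentially selfadjoint operator, whose spectrum starts with a simple isolated eigenvalue with even eigenfunction $\xi$, then the Fourier transform $\widehat\xi$ has only real zeros.

We give a short proof in three steps.
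(1) A unitary operator, diagonal in the Fourier basis, moves a non-real zero of a Fourier transform to its complex conjugate without changing the quadratic form.
(2) If $\widehat\xi$ had such a zero, this unitary would send $\xi$ to another eigenfunction for the same eigenvalue.
(3) Simplicity rules this out.
The proof needs neither the parity of $\xi$ nor the isolation of the eigenvalue, and it also describes the eigenspace when the eigenvalue is multiple.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Carath\'eodory and Fej\'er \cite{CF} on positive Toeplitz matrices has the following well-known consequence.

\begin{prop}\label{toeplitz}
Suppose that the kernel of a positive semidefinite Toeplitz matrix $T=(c_{j-k})_{0\leq j,k\leq n}$ is the line spanned by $\xi$. Then $P(z)=\sum \xi_jz^j$ can vanish only on the unit circle.
\end{prop}

Connes and van Suijlekom \cite{CvS} extended this statement from matrices to distributions. Their result is the source of real zeros in the approach to the Riemann Hypothesis through the Weil quadratic form \cite{CCM,Co}. The setting is as follows. Let $L>0$ and $\cH=L^2([0,L])$, and extend all functions by zero outside $[0,L]$. Let $\cT\subset\cH$ be the space of trigonometric polynomials, that is, the linear span of the orthonormal basis
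$$
U_n(x)=L^{-1/2}e^{ik_nx},\qquad k_n=2\pi n/L,\quad n\in\Z .
$$
Put $f^*(x)=\overline{f(-x)}$. For $f,g\in\cT$ the convolution $f^**g$ is smooth on $[-L,0]$ and on $[0,L]$. A real distribution $\cD$ on $[0,L]$, meaning a real continuous linear form on $C^\infty([0,L])$, therefore defines a hermitian form on $\cT$ by
\begin{equation}\label{form}
Q(f,g)=\cD\big(x\mapsto (f^**g)(x)+(f^**g)(-x)\big).
\end{equation}
The Fourier transform of $f\in\cH$ is the entire function $\widehat f(z)=\int_0^Lf(x)e^{-izx}dx$.

The purpose of this paper is to give a short proof of their theorem, in the following slightly stronger form.

\begin{thm}\label{main}
Let $A$ be a lower-bounded selfadjoint operator in $\cH$ whose quadratic form has $\cT$ as a core and agrees with $Q$ on $\cT$. Suppose that the minimum $\lambda$ of the spectrum of $A$ is a simple eigenvalue, with eigenfunction $\xi$. Then $\widehat\xi$ has only real zeros.
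\end{thm}

In \cite[Theorem 6.1]{CvS} it is assumed that $Q$ defines a lower-bounded essentially selfadjoint operator on $\cT$. Its closure $A$ then satisfies our first hypothesis, because a core for $A$ is a core for the form of $A$. It is also assumed there that $\lambda$ is isolated and that $\xi$ is even under $x\mapsto L-x$. We use neither condition.

The argument has three stages.
\begin{enumerate}
\item For $w\notin\R$ we write down a unitary $B$, diagonal in the basis $U_n$, which multiplies $\widehat f(z)$ by $(z-\overline w)/(z-w)$ whenever $\widehat f(w)=0$. This factor has modulus one on $\R$, so it does not affect $Q$.
\item If $\widehat\xi(w)=0$, we approximate $\xi$ by trigonometric polynomials having the same zero, and deduce that $B\xi$ is an eigenfunction for $\lambda$.
\item By simplicity the factor is constant, which is absurd.
\end{enumerate}
The whole proof consists of Lemma \ref{reflect}, Proposition \ref{stable} and the three lines that follow it. Section \ref{sect:toeplitz} only recalls the model, and Section \ref{sect:multiple} treats multiple eigenvalues.

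The proof in \cite{CvS} computes the matrices of the truncations of $Q$ and uses a commutator identity to make a rank one perturbation of the Dirac operator selfadjoint on a quotient space. It then evaluates a determinant, controls the truncated eigenvectors by the min-max principle, and concludes with Hurwitz's theorem. This route is also the one described in the recent accounts \cite[\S 6.1]{Co} and \cite[\S 7.2]{ACL}, and we know of no other proof in the literature. None of these steps is needed below. On the other hand, they realize the zeros of the truncations as a spectrum, which our argument does not attempt.

The idea of reflecting a zero is old. It is the basic ambiguity in one-dimensional phase retrieval \cite{Ak,Wa}, and it is one of the axioms of de Branges spaces \cite{dB}. Its application to Toeplitz matrices belongs to the signal processing literature; see Robinson \cite{Ro} and Makhoul \cite{Ma}. Moving zeros is also a standard way to show that extremal functions in Paley--Wiener spaces have real zeros, see for instance \cite{BCOS}. The closest work is that of Suzuki \cite[Proposition 2.1]{Su}. Working under the Riemann Hypothesis, he shows that the domain of the localized Weil form is stable under reflection of zeros, using an explicit description of that domain by a logarithmic weight. No such description is at hand for a general $\cD$. What we add is the observation that none is needed, since the reflection is the restriction of a unitary which preserves the core $\cT$.

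\section{The Toeplitz model}\label{sect:toeplitz}

We recall the classical argument for Proposition \ref{toeplitz}. It is not used later, but it is the pattern we follow. One has
$$
\langle\xi\mid T\xi\rangle=\frac1{2\pi}\int_0^{2\pi}|P(e^{i\theta})|^2\sum_{|l|\leq n}c_le^{il\theta}\,d\theta ,
$$
so the quadratic form only sees the modulus of $P$ on the unit circle. If $P(a)=0$, the polynomial $P(z)(1-\overline az)/(z-a)$ has degree at most $n$ and the same modulus there. Since $T\geq0$, its vector of coefficients lies in $\ker T=\C\xi$. Thus $1-\overline az=c(z-a)$ for a constant $c$, and setting $z=a$ gives $|a|=1$.

\section{Reflection of a zero and the form $Q$}

Fix $w\in\C\setminus\R$ and define an operator $B$ on $\cH$ by
$$
BU_n=\frac{k_n-\overline w}{k_n-w}\,U_n,\qquad n\in\Z .
$$
It is the Cayley transform of $-i\,d/dx$ with periodic boundary conditions. The coefficients have modulus one, so $B$ is unitary, and $B\cT=\cT$. Note also that $f\mapsto\widehat f(z)$ is a bounded linear form on $\cH$ for each $z\in\C$, and that
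\begin{equation}\label{basis}
(z-k_n)\,\widehat U_n(z)=E(z),\qquad E(z):=\frac{1-e^{-iLz}}{i\sqrt L}.
\end{equation}
Since $w$ is not real, $E(w)\neq0$, and hence $\widehat U_n(w)\neq0$.

\begin{lem}\label{reflect}
Let $f\in\cH$ satisfy $\widehat f(w)=0$.\newline
$(i)$~One has $(z-w)\,\widehat{Bf}(z)=(z-\overline w)\,\widehat f(z)$ for all $z\in\C$.\newline
$(ii)$~If $f\in\cT$, then $Q(Bf,Bf)=Q(f,f)$.
\end{lem}

\begin{proof}
$(i)$~We show that for every $g\in\cH$,
\begin{equation}\label{identity}
(z-w)\,\widehat{Bg}(z)-(z-\overline w)\,\widehat g(z)=(\overline w-w)\,\frac{E(z)}{E(w)}\,\widehat g(w).
\end{equation}
Both sides are bounded linear forms in $g$, so it suffices to take $g=U_n$. The left side is then
$$
\Big((z-w)\frac{k_n-\overline w}{k_n-w}-(z-\overline w)\Big)\widehat U_n(z)=\frac{\overline w-w}{w-k_n}\,(z-k_n)\,\widehat U_n(z),
$$
which equals the right side by \eqref{basis}, applied at $z$ and at $w$. Now take $g=f$.

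$(ii)$~By $(i)$, $|\widehat{Bf}|=|\widehat f|$ on $\R$. The continuous, compactly supported function $f^**f$ has Fourier transform $|\widehat f|^2$ on $\R$, and likewise for $Bf$. Hence $(Bf)^**Bf=f^**f$, and \eqref{form} gives the claim.
\end{proof}

\section{The simple eigenvalue case}

Let $A$ be as in the first sentence of Theorem \ref{main}, let $\lambda$ be the minimum of its spectrum, and put $S=(A-\lambda)^{1/2}$. By the spectral theorem $S$ is selfadjoint, hence closed, and $\ker S=\ker(A-\lambda)$. The hypothesis on $A$ says that $\cT$ is a core for $S$ and that
\begin{equation}\label{root}
\|Sf\|^2=Q(f,f)-\lambda\|f\|^2,\qquad \forall f\in\cT .
\end{equation}

\begin{prop}\label{stable}
If $\xi\in\ker(A-\lambda)$ and $\widehat\xi(w)=0$, then $B\xi\in\ker(A-\lambda)$.
\end{prop}

\begin{proof}
As $\cT$ is a core, there are $g_j\in\cT$ with $g_j\to\xi$ and $Sg_j\to0$. Set
$$
f_j=g_j-\frac{\widehat g_j(w)}{\widehat U_0(w)}\,U_0\in\cT .
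$$
Then $\widehat f_j(w)=0$. Since $\widehat g_j(w)\to\widehat\xi(w)=0$, we still have $f_j\to\xi$ and $Sf_j\to0$. Because $B$ is unitary, Lemma \ref{reflect} $(ii)$ and \eqref{root} give
$$
Bf_j\to B\xi,\qquad \|SBf_j\|=\|Sf_j\|\to0 .
$$
As $S$ is closed, $B\xi\in\ker S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\widehat\xi(w)=0$ with $w\notin\R$. By Proposition \ref{stable} and simplicity, $B\xi=c\,\xi$ for some $c\in\C$. Since $\widehat\xi$ is a non-zero entire function, Lemma \ref{reflect} $(i)$ gives $c(z-w)=z-\overline w$ for all $z$. At $z=w$ this reads $w=\overline w$, a contradiction.
\end{proof}

\begin{rem}
The truncations of $Q$ need no limiting argument. The operator $B$ preserves the span of the $U_n$ with $|n|\leq N$. If $\xi$ minimizes $Q(f,f)/\|f\|^2$ on this span and $\widehat\xi(w)=0$, then $B\xi$ is a minimizer too, by Lemma \ref{reflect}. So a minimizer which is unique up to a scalar has a Fourier transform with only real zeros, whatever its parity; compare \cite[Theorem 5.6]{CvS}.
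\end{rem}

\begin{rem}
The core $\cT$ may be replaced by $C_c^\infty((0,L))$ or by $C^\infty([0,L])$. Indeed, when $\widehat f(w)=0$ one has
$$
Bf(x)=f(x)+i(w-\overline w)\int_0^xe^{iw(x-y)}f(y)\,dy ,
$$
as is seen by taking Fourier transforms, and the integral vanishes to the right of the support of $f$. Thus $Bf$ stays in the chosen space. In the proof of Proposition \ref{stable} one replaces $U_0$ by any element $u$ of that space with $\widehat u(w)\neq0$.
\end{rem}

\section{The multiple eigenvalue case}\label{sect:multiple}

Proposition \ref{stable} does not use simplicity. It yields the analogue for distributions of the description of the kernel of a singular positive Toeplitz matrix recalled in \cite[Remark 2.3]{CvS}.

\begin{thm}\label{multiple}
Let $A$ and $\lambda$ be as in the previous section, and suppose that $K=\ker(A-\lambda)$ is non-zero.\newline
$(i)$~The common zeros of the functions $\widehat\xi$, $\xi\in K$, are real.\newline
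$(ii)$~If $K$ has finite dimension $m$, there is $\phi\in K$ such that $\widehat\phi$ has only real zeros and
$$
\{\widehat\xi\mid\xi\in K\}=\{p\,\widehat\phi\mid p\in\C[z],\ \deg p<m\}.
$$
\end{thm}

\begin{proof}
If $\xi\in K$ and $\widehat\xi(w)=0$ with $w\notin\R$, then $(B\xi-\xi)/(w-\overline w)$ belongs to $K$, and its Fourier transform is $\widehat\xi(z)/(z-w)$. So non-real zeros can be divided out without leaving $K$.

$(i)$~Start from any non-zero $\xi\in K$ and divide by $z-w$ as often as possible. The result is an element of $K$ whose transform does not vanish at $w$.

$(ii)$~By counting dimensions, there is a non-zero $\xi\in K$ such that $\widehat\xi$ vanishes to order at least $m-1$ at $z=i$. Dividing $m-1$ times gives $\phi\in K$ such that each of the functions $(z-i)^j\widehat\phi(z)$, $0\leq j<m$, is the transform of an element of $K$. These $m$ functions are linearly independent, so they span the transform of $K$. Every zero of $\widehat\phi$ is then a common zero, and is real by $(i)$.
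\end{proof}

\begin{rem}
The Weil quadratic form restricted to an interval is of the type \eqref{form}. It is lower bounded and closed, has $\cT$ as a core, and its operator has discrete spectrum \cite[\S 3]{CCM}. Theorem \ref{multiple} $(ii)$ thus provides, for every interval, a lowest eigenfunction whose Fourier transform has only real zeros, with no assumption of simplicity or parity. It says nothing about the limit of these functions as the interval grows.
\end{rem}

\appendix

\section{An example of rank two}

We check on one example that odd eigenfunctions do occur, and that simplicity cannot be dropped from Theorem \ref{main}. Take $\cD(x)=-\cos x$, so that $A$ is the bounded operator with kernel $-\cos(x-y)$. With $t=x-L/2$, its non-zero eigenvalues are $-\frac12(L+\sin L)$, with eigenfunction $\cos t$, and $-\frac12(L-\sin L)$, with eigenfunction $\sin t$.

For $L=3\pi/2$ the lowest eigenvalue is simple and its eigenfunction $\sin t$ is odd. Up to a factor without zeros, the Fourier transform is
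$$
\frac{\sin(3\pi z/4)+z\cos(3\pi z/4)}{z^2-1},
$$
and its zeros are real by Theorem \ref{main}.

For $L=\pi$ the lowest eigenvalue is double. Theorem \ref{multiple} $(ii)$ holds with
$$
\phi(x)=\sin x,\qquad \widehat\phi(z)=e^{-i\pi z/2}\,\frac{2\cos(\pi z/2)}{1-z^2},
$$
and the eigenspace is spanned by $\phi$ and $\phi'$. The eigenfunction $\phi+\phi'$ has Fourier transform $(1+iz)\widehat\phi(z)$, which vanishes at $z=i$.

\end{document}
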